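\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\title{Smooth varieties generated by an arbitrary polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the polynomials, not necessarily homogeneous or reduced, whose translates sweep out a smooth projective variety on which the translations act faithfully to first order at the fixed point. The last condition is automatic for homogeneous polynomials. We also prove a structure theorem for the last fundamental form of every smooth Euler-symmetric variety.
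\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fu and Hwang \cite{FH} showed that Euler-symmetric varieties are exactly the projective varieties attached to symbol systems. We recall the construction. Throughout, $W$ is a complex vector space of dimension $n\geq 1$, and $\Sym W$ acts on $\C[W]$ by differential operators with constant coefficients.

\begin{defn}
A \emph{symbol system} of rank $r$ is a graded subspace $\bF=F^0\oplus\cdots\oplus F^r$ of $\C[W]$, stable under differentiation, with $F^0=\C$, $F^1=W^*$ and $F^r\neq0$. The Euler-symmetric variety $M(\bF)\subset\PP\bF^*$ is the closure of $W$, embedded by evaluation. The \emph{terminal point} of a vector $x\in W$ is $\lim_{t\to\infty}tx$.
\end{defn}

A central question of \cite{FH} is which symbol systems give smooth varieties. For the system generated by one cubic form, Landsberg and Manivel \cite{LM} answered it using the work of Etingof, Kazhdan and Polishchuk \cite{EKP}; see also \cite{CS}. Ding and Luo \cite{DL} treated a reduced homogeneous polynomial of any degree. The smooth varieties which occur are the products of irreducible Hermitian symmetric spaces of tube type, embedded by $\OO(1,\dots,1)$. They remark that their method still gives such a product for a non-reduced form, but does not determine the embedding. A related characterization of the irreducible spaces, in Picard number one, is due to Liu \cite{Liu}.

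We extend the theorem of Ding and Luo in two directions: to polynomials which are neither homogeneous nor reduced, and to arbitrary symbol systems.

\begin{defn}
A polynomial $P\in\C[W]$ is \emph{concise} if $\partial_wP\neq0$ for all $w\neq0$. For such $P$, let $F_P=\Sym W\cdot P$, which is also the span of the translates of $P$, and put
\[
M_P=\overline{\{[P(x+\cdot)]\mid x\in W\}}\subset\PP F_P.
\]
This is an equivariant compactification of the vector group $W$. We call $z=[1]\in M_P$ its \emph{terminal point}, and write $\widehat T\subset F_P$ for the affine Zariski tangent space at $z$. The \emph{logarithmic gradient} is the map
\[
\mu:M_P\dashrightarrow W^*,\qquad [f]\mapsto df(0)/f(0).
\]
It is regular at $z$, with $\mu(z)=0$, and it equals $d\log P$ on $W$.
\end{defn}

The pairing $(\Delta P,\Delta'P)\mapsto(\Delta\Delta'P)(0)$, for $\Delta,\Delta'\in\Sym W$, identifies $F_P$ with its dual and $P(x+\cdot)$ with evaluation at $x$. So for homogeneous $P$ we recover the variety of \cite{DL}. Conciseness loses nothing there, since the variety attached in \cite{DL} to a non-concise form of degree at least two is a singular cone.

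\begin{defn}
The following polynomials $E$, and compactifications $X$ of the spaces on which they are defined, are called \emph{elementary}.
\begin{enumerate}
\item[(I)] $E$ is a \emph{Jordan determinant}, that is, the determinant of a simple complex Jordan algebra, and $X$ is the corresponding Hermitian symmetric space of tube type:
\begin{center}
\begin{tabular}{ll}
determinant of $d\times d$ matrices, $d\geq1$ & $Gr(d,2d)$\\
determinant of symmetric $d\times d$ matrices & $LG(d,2d)$\\
Pfaffian of skew $2d\times2d$ matrices & $\mathbb S_{2d}$\\
nondegenerate quadratic form on $\C^d$, $d\geq3$ & $\mathbb Q^d$\\
Cartan cubic on $\C^{27}$ & $E_7/P_7$.
\end{tabular}
\end{center}
\item[(II)] $A\neq\C$ is a finite-dimensional local Gorenstein algebra with maximal ideal $\mathfrak m$, and $\lambda\in A^*$ is nonzero on its socle. Then $E(x)=\lambda(e^x)$ for $x\in\mathfrak m$, and $X=\PP A$ contains $\mathfrak m$ through $x\mapsto[e^x]$.
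\end{enumerate}
\end{defn}

The compactifications in (II) are due to Hassett and Tschinkel \cite{HT}; see \cite{AZ} for the role of Gorenstein algebras in their theory. The simplest inhomogeneous example is $y+x^2/2$, which gives $\PP^2$. Our main result is as follows.

\begin{thm}\label{main}
For a concise polynomial $P\in\C[W]$, the following are equivalent.
\begin{enumerate}
\item $M_P$ is smooth and $W$ acts faithfully on $\widehat T$.
\item The logarithmic gradient is unramified at $z$.
\item $M_P$ is a homogeneous variety.
\item There are a decomposition $W=W_1\oplus\cdots\oplus W_k$, elementary polynomials $E_i$ on $W_i$, integers $m_i\geq1$ and an operator $\Delta\in\Sym W$ with nonzero constant term such that
\[
P=\Delta\,(E_1^{m_1}\cdots E_k^{m_k}).
\]
\end{enumerate}
In this case $M_P=X_1\times\cdots\times X_k$, embedded by the complete linear system of $\OO(m_1,\dots,m_k)$. If the leading form of $P$ is concise, in particular if $P$ is homogeneous, these conditions are equivalent to the smoothness of $M_P$ alone.
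\end{thm}

We do not know whether smoothness alone suffices for every $P$; see Remark~\ref{last}. Our second result puts no restriction on the generators of the symbol system.

\begin{thm}\label{symbol}
Let $\bF$ be any symbol system of rank $r$. Suppose that the normalization of $M(\bF)$ is smooth at the terminal point of a general vector. Let $W'$ be the closure of an irreducible component of a general fibre of $W\dashrightarrow\PP(F^r)^*$. Then:
\begin{enumerate}
\item $W'$ is a linear subspace of $W$;
\item $F^r|_{W'}$ is spanned by a product $N_1^{m_1}\cdots N_k^{m_k}$, where the $N_i$ are Jordan determinants in disjoint sets of linear coordinates on $W'$ (some coordinates may not occur).
\end{enumerate}
If $M(\bF)$ is smooth, the general fibre is irreducible.
\end{thm}

For example, if $M(\bF)$ is smooth and $\dim F^r=2$, then $F^r$ is a pencil of linear forms multiplied by a fixed form. When $\dim F^r=1$ we have $W'=W$, and we obtain the complete answer for homogeneous polynomials.

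\begin{cor}\label{forms}
Let $P$ be concise and homogeneous, not necessarily reduced. The normalization of $M_P$ is smooth if and only if $P$ is a scalar multiple of a product $N_1^{m_1}\cdots N_k^{m_k}$ of powers of Jordan determinants in disjoint sets of variables. Then $M_P=X_1\times\cdots\times X_k$ is embedded by $\OO(m_1,\dots,m_k)$.
\end{cor}

The main difficulty in Theorem~\ref{main} is that there is no $\C^*$-action to start from, so the Bia{\l}ynicki-Birula decomposition used in \cite{DL} is not available. Instead we expand the translation vector fields at $z$ in the coordinates $\mu$. Their linear terms make $W$ a nilpotent algebra. Their quadratic terms attach to each boundary component an endomorphism of $W$, whose eigenvalues give the degrees of that component on invariant curves. These eigenvalues turn out to be non-negative, and this splits $M_P$ into factors of Picard number one.

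In \S\ref{jordan} we treat the homogeneous case and prove Theorem~\ref{symbol}. In \S\ref{boundary} we study the boundary divisor. In \S\ref{proof} we identify the factors and prove Theorem~\ref{main}.

\section{Jordan determinants and smoothness of Euler-symmetric varieties}\label{jordan}

We write $\mu_w=\partial_wP/P$ and $R_P=\C[\Delta P/P\mid\Delta\in\Sym W]$. We identify the linear form $f\mapsto(\Delta f)(0)$ on $F_P$ with the polynomial $\Delta P$ which it induces on $W$. Thus $F_P$ is a space of sections of $L=\OO_{M_P}(1)$. The section $P$ is nonzero at $z$, and its derivatives of positive order vanish there.

\begin{lem}\label{basic}
Let $P$ be concise.
\begin{enumerate}
\item Every nonempty closed $W$-invariant subset of $M_P$ contains $z$. In particular, $M_P$ is smooth if it is smooth at $z$.
\item The stabilizer of $[f]\in M_P$ is $S=\{w\mid\partial_wf=0\}$. For $[f]\neq z$, the closure of its orbit is $M_f$, where $f$ is viewed as a concise polynomial on $W/S$.
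\item The section $1$ of $L$ vanishes exactly on $M_P\setminus W$.
\end{enumerate}
\end{lem}
\begin{proof}
A unipotent group has no nontrivial characters, so a translation fixing $[f]$ fixes $f$. This gives (2) and shows that $z$ is the only fixed point. Then (1) follows from Borel's fixed point theorem. The locus where the section $1$ is nonzero is affine and invariant. Orbits of a unipotent group in an affine variety are closed, so this locus is the dense orbit.
\end{proof}

\begin{lem}\label{tangent}
Conditions (1) and (2) of Theorem~\ref{main} both say that $\mu$ is a local isomorphism at $z$. If the leading form of $P$ is concise, then $W$ acts faithfully on $\widehat T$.
\end{lem}
\begin{proof}
The differential $d\mu_z$ is the map $\widehat T/\C\to W^*$, $f\mapsto df(0)$. As $\widehat T$ is stable under translations, a vector $w$ annihilates the image if and only if $\partial_w\widehat T=0$. So the action is faithful if and only if $d\mu_z$ is surjective. Moreover $\dim\widehat T/\C\geq n$, with equality if and only if $M_P$ is smooth. This proves the first assertion.

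For general $x$, the point $tx$ tends to $z$ as $t\to\infty$. Hence rational functions in the maximal ideal $\mathfrak m_z$ have degree at most $-1$, and those in $\mathfrak m_z^2$ have degree at most $-2$. If the leading form of $P$ is concise, then $\mu_w$ has degree $-1$ for every $w\neq0$. Thus $\mu_w\notin\mathfrak m_z^2$, and $d\mu_z$ is surjective.
\end{proof}

Call a compactification of $W$ \emph{standard} if it is a product of elementary ones, for some decomposition of $W$.

\begin{prop}\label{examples}
If $P$ satisfies (4) of Theorem~\ref{main}, then $M_P=X_1\times\cdots\times X_k$, we have $F_P=H^0(M_P,\OO(m_1,\dots,m_k))$, and (1)--(3) hold. Conversely, if $M_P$ is standard, then $P$ satisfies (4).
\end{prop}
\begin{proof}
First let $P=E^m$ with $E$ of type (I). Write $X=G/Q$, where $Q$ fixes the origin, so that $\mathfrak g=W\oplus\mathfrak q$. The map $x\mapsto-x^{-1}$ extends to an automorphism of $X$ which exchanges the sections $1$ and $E$ of $\OO(1)$ up to scalars, and the line $\C E$ is stable under $\mathfrak q$ (see \cite{FK,Loos}). The $\mathfrak g$-module $H^0(X,\OO(m))$ is irreducible, so it equals $U(\mathfrak g)E^m=\Sym W\cdot E^m$. Also $\mu=mx^{-1}$ is a chart at $z$.

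Next let $E$ be of type (II). The form $\lambda(ab)$ is nondegenerate on $A$, so it induces a nondegenerate form on $\Sym^mA$. This space is spanned by the vectors $(e^x)^{\otimes m}$, and the pairing of $(e^x)^{\otimes m}$ with $(e^y)^{\otimes m}$ is $E(x+y)^m$. Hence the translates of $E^m$ span $H^0(\PP A,\OO(m))$. The functions $\mu_w([a])=m\lambda(wa)/\lambda(a)$ give affine coordinates centred at the socle.

For a product of polynomials in disjoint variables, $F_P$ is the tensor product of the spaces attached to the factors. This settles the case of $P_0=\prod E_i^{m_i}$. An operator $\Delta$ with nonzero constant term acts invertibly on $F_{P_0}$ and commutes with translations. It therefore maps $M_{P_0}$ isomorphically onto $M_{\Delta P_0}$, and the first assertion follows.

Conversely, suppose $M_P=\prod X_i$ is standard. Then $L=\OO(m_1,\dots,m_k)$ with $m_i\geq1$, so $P\in H^0(L)=F_{P_0}$. Write $P=\Delta P_0$. As the section $P$ is nonzero at $z$, the constant term of $\Delta$ is nonzero.
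\end{proof}

The passage from a quadratic Hessian to a Jordan algebra in the next proof is known. In the setting of exponential families it is due to Casalis \cite{Cas}. We include the short computation because no positivity is available here.

\begin{prop}\label{norm}
Let $P\in\C[W]$ be homogeneous and nonconstant. Suppose that $R_P\subset\C[t_1,\dots,t_c]$, where $t_1,\dots,t_c\in\C(W)$ are algebraically independent and homogeneous of negative degrees. Then $P$ is a scalar multiple of a product of powers of Jordan determinants in disjoint sets of variables.
\end{prop}
\begin{proof}
Let $V=W/\{w\mid\partial_wP=0\}$, so that $R_P\subset\C(V)$. For $w$ running through a basis of $V$, the functions $\mu_w$ are linearly independent of degree $-1$. After a linear change they are among the $t_i$. Hence they form a transcendence basis of $\C(V)$, and $\C[\mu]$ is algebraically closed in $\C[t]$. It follows that $R_P=\C[\mu]$. By degree,
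\[
\partial_b\mu=-U(\mu)b\qquad(b\in V),
\]
where $U(a):V\to V^*$ is symmetric, quadratic in $a\in V^*$, and invertible for general $a$. Let $U(a,a')$ be its polarization, with $U(a,a)=U(a)$. Euler's formula and the commutation of partial derivatives give
\begin{equation}\label{comm}
U(\mu(x))x=\mu(x),\qquad U(U(a)b,a)b'=U(U(a)b',a)b.
\end{equation}

Choose a general $e\in V$ and identify $V^*$ with $V$ by $U(\mu(e))$. Then $\mu(e)=e$, $U(e)=\mathrm{id}$, and all $U(a,a')$ are self-adjoint for a nondegenerate symmetric form $\langle\,,\rangle$. Define a commutative product by $ab=L_ab=U(a,b)e$. Taking $b'=e$ in \eqref{comm} gives
\begin{equation}\label{LU}
L_aU(a)=U(a^2,a).
\end{equation}
For $a=e$ this shows that $e$ is a unit. Substituting $e+ta$ for $a$ and comparing the coefficients of $t$ and $t^2$, we get
\[
U(e,a)=L_a,\qquad U(a)=2L_a^2-L_{a^2}.
\]
In particular $L_a$ is self-adjoint. All three operators in \eqref{LU} are then self-adjoint, so $L_a$ commutes with $U(a)$, and hence with $L_{a^2}$. Thus $V$ is a Jordan algebra with quadratic representation $U$, and $\langle a,b\rangle=\tau(ab)$ with $\tau=\langle e,\cdot\rangle$. By \eqref{comm}, $\mu(x)=x^{-1}$.

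If $a$ is nilpotent, then
\[
\frac{d}{dt}\log P(e+ta)=\sum_{i\geq1}(-t)^{i-1}\tau(a^i)
\]
is a polynomial. Being the logarithmic derivative of a polynomial, it is zero, so $\tau(a)=0$. The radical of $V$ is therefore orthogonal to $V$, and so it vanishes. Hence $V$ is a product of simple Jordan algebras $V_i$, with traces $\tr_i$ and determinants $N_i$. An associative form on a simple algebra is unique up to a scalar, so $\tau=\sum m_i\tr_i$ with $m_i\neq0$. Since $d\log N_i=\tr_i(x_i^{-1}dx_i)$ (see \cite{FK}), we get $d\log P=\sum m_i\,d\log N_i$. The $N_i$ are irreducible, so the $m_i$ are positive integers and $P=P(e)\prod N_i^{m_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symbol}]
Fix a nonzero $P\in F^r$. In the normalization of $M(\bF)$, the locus where the section $P$ is nonzero is $\Spec R$, with $R$ the integral closure of $\C[\bF/P]$. Write $R=\bigoplus_{i\geq0}R_i$, where $R_i$ consists of the functions of degree $-i$. The projection $\psi:\Spec R\to Y=\Spec R_0$ sends a vector to its terminal point. The ring $R_0$ is finite over $\C[F^r/P]$, and equal to it if $M(\bF)$ is smooth.

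After shrinking $Y$, both $Y$ and $\Spec R$ are smooth along $Y$, and the conormal module of $Y$ has a homogeneous basis. Lifting this basis gives generators of $R$ over $R_0$, which are algebraically independent by dimension. So $R=R_0[t_1,\dots,t_c]$, with $t_i$ homogeneous of negative degree. For general $y\in Y$, the set $Z=W\cap\psi^{-1}(y)$ is dense and open in $\psi^{-1}(y)=\C^c$. These sets are the components of the general fibres of $W\dashrightarrow\PP(F^r)^*$. This proves the last assertion, and we may take $W'=\overline Z$.

Let $\phi_1,\dots,\phi_{n-c}\in R_0$ be local coordinates at $y$. The group $W$ acts on the normalization, so $\partial_w\phi_a\in R_1$. Thus at points of $Z$ we can write
\[
d\phi_a=\sum_it_i\beta_{ai}
\]
with constant linear forms $\beta_{ai}\in W^*$. As $\phi_a$ has degree zero, $\sum_it_i(x)\beta_{ai}(x)=0$ for $x\in Z$. Differentiating this along $v\in T_xZ$ gives
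\[
\sum_i dt_i(v)\,\beta_{ai}(x)=-d\phi_a(v)=0.
\]
The $t_i$ are coordinates on $Z$, so $\beta_{ai}(x)=0$ for all $a,i$. Hence
\[
Z\subset\bigcap_{a,i}\ker\beta_{ai}\subset\bigcap_a\ker (d\phi_a)_x=T_xZ,
\]
and by dimension $W'=\bigcap\ker\beta_{ai}$. This proves (1).

The functions in $F^r/P$ are constant on $Z$, so $P'=P|_{W'}$ spans $F^r|_{W'}$. For $\Delta\in\Sym W'$, the function $\Delta P'/P'$ is the restriction of $\Delta P/P\in R$. Thus $R_{P'}\subset\C[t_1,\dots,t_c]$, and (2) follows from Proposition~\ref{norm}.
\end{proof}

Together with Proposition~\ref{examples}, this proves Corollary~\ref{forms}. We shall also need the following variant.

\begin{prop}\label{dilation}
Let $P$ be any concise polynomial. If $M_P$ is smooth and the dilations of $W$ extend to automorphisms of $M_P$, then $M_P$ is standard.
\end{prop}
\begin{proof}
The dilations preserve each boundary component, so $H^0(L)\subset\C[W]$ is graded. It therefore contains the leading form $P_0$ of $P$. For general $x$ we have $tx\to z$ and $P_0(tx)/P(tx)\to1$, so the section $P_0$ is nonzero at $z$. Let $R$ be the graded ring of regular functions on the affine open set where this section is nonzero. Taking the same limit shows that nonconstant homogeneous elements of $R$ have negative degree. Since $z$ is a smooth point, $R$ is a polynomial ring on homogeneous generators. It contains $R_{P_0}$, so Proposition~\ref{norm} applies to $P_0$.

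The base locus of $F_{P_0}\subset H^0(L)$ is invariant and misses $z$, so it is empty. Thus $F_{P_0}$ defines a finite morphism on $M_P$, which forces $P_0$ to be concise. The resulting morphism $M_P\to M_{P_0}$ is finite and birational onto a standard compactification, so it is an isomorphism.
\end{proof}

\section{Vector fields at the terminal point and the boundary divisor}\label{boundary}

In this section $X=M_P$ is smooth. Let $\xi_w$ be the vector field on $X$ extending $\partial_w$. By \cite[Theorems 2.5 and 2.7]{HT}, the irreducible components $D_1,\dots,D_k$ of the boundary divisor $X\setminus W$ freely generate $\operatorname{Pic}X$, and the divisor of $\xi_{w_1}\wedge\cdots\wedge\xi_{w_n}$, for a basis of $W$, is
\[
-K_X=\sum d_jD_j,\qquad d_j\geq2.
\]
By Lemma~\ref{basic}, every $D_j$ contains $z$, and the section $1$ of $L$ has divisor $\sum m_jD_j$ with $m_j\geq1$.

\begin{lem}\label{cone}
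Suppose that $\mu$ is a local isomorphism at $z$, and use it to identify a neighbourhood of $z$ with a ball in $W^*$ centred at $0$.
\begin{enumerate}
\item If $[f]\neq z$ has stabilizer $S$, then $M_f$ coincides with $S^\perp$ in this ball. In particular, the logarithmic gradient of $f$ is a local isomorphism at $z$.
\item Each $D_j$ is defined in the ball by a reduced homogeneous polynomial $\delta_j$ on $W^*$. The $\delta_j$ are pairwise coprime.
\end{enumerate}
\end{lem}
\begin{proof}
The points of $M_f$ are represented by polynomials on $W/S$, so $\mu$ maps $M_f$ into $S^\perp$. The two have the same dimension, and $z\in M_f$. This gives (1). Since $D_j$ is a union of orbit closures, it is a union of linear subspaces in the ball. It is therefore a cone, which gives (2).
\end{proof}

\begin{prop}\label{nef}
If $\mu$ is a local isomorphism at $z$, then every $D_j$ is nef.
\end{prop}
\begin{proof}
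We work in the coordinates $\mu$, so the gradient $\nabla g$ of a function takes values in $W$. Put
\[
q=\prod\delta_j^{m_j},\qquad\eta_j=\nabla\log\delta_j,\qquad\eta=\nabla\log q=\sum m_j\eta_j.
\]
Then $Pq$ is holomorphic and nonzero at $0$. A meromorphic germ with poles along $q=0$ expands uniquely into homogeneous rational functions, with degrees bounded below. We use the following observation twice:
\begin{equation}\label{poles}
\text{if $A_j$ are linear maps and }\textstyle\sum_jA_j\eta_j=0,\text{ then each }A_j\eta_j=0.
\end{equation}
Indeed, by coprimality $\delta_j$ divides $A_j\nabla\delta_j$, which has smaller degree.

\emph{Step 1: the linear terms.} Write $\xi_w=\xi_w^1+\xi_w^2+\cdots$, where $\xi^i_w$ has homogeneous coefficients of degree $i$. The expression $H(w,w')=\xi_w\mu_{w'}=\partial_w\partial_{w'}\log P$ is symmetric. So $\xi^1_w\mu_{w'}=\mu_{ww'}$ defines a commutative product on $W$. Its multiplication operators give the action of $W$ on $T_z^*X$, so they commute and are nilpotent. Hence every nonzero ideal meets
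\[
J=\{s\in W\mid sW=0\}=\{s\in W\mid\xi^1_s=0\}
\]
nontrivially. For any function $g$ we have
\begin{equation}\label{grad}
\xi^1_wg=\langle\mu,w\nabla g\rangle,\qquad\nabla(\xi^1_wg)=w\nabla g+\xi_w^1(\nabla g).
\end{equation}

\emph{Step 2: each $\eta_j$ takes values in $J$.} Regard the point $x\in W$ as a meromorphic function of $\mu$. We have $d\mu=H\,dx$ and $d\log P=\langle\mu,dx\rangle$. Since $H$ is symmetric, the radial derivative of $x$ is
\[
H^{-1}\mu=\nabla\log P=-\eta+(\text{holomorphic terms}).
\]
The radial derivative multiplies the component of degree $i$ by $i$. Therefore
\[
x=\eta+(\text{terms of degree}\geq0).
\]
The components of degree $-1$ and $0$ of the identity $\xi_wx=w$ now give
\begin{equation}\label{eta}
\xi^1_w\eta=0\quad(w\in W),\qquad\xi^2_s\eta=s\quad(s\in J).
\end{equation}
The component of degree $0$ of $\xi_w\log P=\mu_w$ gives $\xi_w^1\log q=0$. By \eqref{grad} and \eqref{eta}, $w\eta=0$ for all $w$. By \eqref{poles}, $w\eta_j=0$ for all $j$. Thus $\eta_j$ takes values in $J$, and \eqref{grad} yields
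\begin{equation}\label{etaj}
\xi^1_w\log\delta_j=0,\qquad\xi^1_w\eta_j=0.
\end{equation}
By the second identity in \eqref{eta}, the values of $\eta_1,\dots,\eta_k$ span $J$.

\emph{Step 3: an endomorphism attached to $D_j$.} Since $\xi_w$ is tangent to $D_j$, the function
\[
\nu_j(w)=-\xi_w\log\delta_j=-H(w,\eta_j)
\]
is holomorphic. It vanishes at $0$ by \eqref{etaj}. Define $\theta_j\in\operatorname{End}W$ by requiring that its linear term be $\mu_{\theta_jw}$. We claim that every eigenvalue of $\theta_j$ is $0$ or $1/m_j$.

Write $\eta_j=\sum_a\eta_{ja}s_a$ in a basis of $J$, and put $Z_j=-\sum_a\eta_{ja}\xi_{s_a}$. By the symmetry of $H$ we have $Z_j\mu_w=\nu_j(w)$. So $Z_j$ is a holomorphic vector field, and its linear part satisfies
\[
Z_j^1\mu_w=\mu_{\theta_jw},\qquad Z_j^1=-\sum_a\eta_{ja}\xi^2_{s_a}.
\]
We have $[\xi_w,Z_j]=-\sum_a(\xi_w\eta_{ja})\xi_{s_a}$. By \eqref{etaj} the coefficients have no terms of negative degree, while $\xi_{s_a}$ vanishes to order at least two. Hence $[\xi^1_w,Z^1_j]=0$, that is, $\theta_j(ww')=w\,\theta_j(w')$. So every eigenspace of $\theta_j$ is an ideal and meets $J$. It remains to find the eigenvalues on $J$.

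For $l\neq j$, the function
\[
Z_j\log\delta_l=\nu_j(\eta_l)=\nu_l(\eta_j)
\]
is holomorphic outside $D_j\cap D_l$, hence everywhere. Also $Z_j\log P=-\langle\mu,\eta_j\rangle=-\deg\delta_j$. So $Z_j\log q$ is holomorphic, and therefore so is $Z_j\log\delta_j$. Consequently $Z_j^1\log\delta_l$ is constant for every $l$. Taking gradients gives $Z_j^1\eta_l=-\theta_j\eta_l$. On the other hand, $Z_j^1\eta=-\eta_j$ by \eqref{eta}. Thus
\[
\sum_lm_l\theta_j\eta_l=\eta_j.
\]
By \eqref{poles}, $\theta_j\eta_l=0$ for $l\neq j$ and $m_j\theta_j\eta_j=\eta_j$. The values of the $\eta_l$ span $J$, so the claim follows.

\emph{Step 4: invariant curves.} By Borel's fixed point theorem on the Chow variety, every curve is numerically equivalent to an effective sum of $W$-invariant irreducible curves. Let $C$ be one of these, and put $b=D_j\cdot C$. By Lemma~\ref{basic}, $C$ is the closure of an orbit
\[
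t\mapsto[g(\lambda+t)],
\]
where $0\neq\lambda\in W^*$ and $g$ is a polynomial in one variable of degree $d\geq1$. Along it,
\[
\xi_w=\lambda(w)\partial_t,\qquad\mu_w=\lambda(w)\bigl(d/t+O(t^{-2})\bigr).
\]
The stabilizer of a point of this orbit is unipotent, so it acts trivially on the fibre of $\OO(D_j)$. Hence $\OO(D_j)$ has an invariant trivialization over $C\setminus\{z\}$. In this trivialization, the local frame $1/\delta_j$ at $z$ is $t^b(c+O(t^{-1}))$ with $c\neq0$. As $\xi_w(1/\delta_j)=\nu_j(w)/\delta_j$, we obtain
\[
\nu_j(w)|_C=\lambda(w)\bigl(b/t+O(t^{-2})\bigr).
\]
Comparing the coefficients of $1/t$ gives $\lambda\circ\theta_j=(b/d)\lambda$. By Step 3, $b\geq0$.
\end{proof}

Fano varieties whose effective divisors are nef were studied by Druel \cite{Dru}. For compactifications of a vector group the splitting can be seen directly.

\begin{prop}\label{product}
If every $D_j$ is nef, then $W=W_1\oplus\cdots\oplus W_k$ and $X=X_1\times\cdots\times X_k$, where $X_j$ is a smooth equivariant compactification of $W_j\neq0$.
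\end{prop}
\begin{proof}
Since $\sum m_jD_j$ is ample, so is $-K_X=\sum d_jD_j$. By the base point free theorem, a multiple of $D_j$ defines an equivariant contraction $\pi_j:X\to X_j$ onto a normal variety of positive dimension, and $X\setminus D_j$ is the preimage of an invariant affine open subset of $X_j$. The dense orbit is closed in this subset, so the subset is a quotient $W_j$ of $W$. In particular, linear forms on $W_j$ have poles only along $D_j$.

The map $\pi=(\pi_j):X\to\prod X_j$ is finite, because $\sum m_jD_j$ is ample. So the linear map $W\to\bigoplus W_j$ is injective. It is also surjective. Indeed, if $\sum\ell_j=0$ on $W$ with $\ell_j\in W_j^*$, then no $\ell_j$ has a pole, so all $\ell_j$ vanish. Thus $\pi$ is finite and birational onto a normal variety, and hence is an isomorphism.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It remains to treat Picard number one. The next statement is a variant of \cite[Proposition 5.4]{FH}, which assumes that the variety of minimal rational tangents is smooth. We give a direct proof, using the description of the tangent spaces of that variety due to Hwang and Mok (see \cite{HM}). We also use two classical results. The Gauss map of a smooth irreducible non-linear projective variety is finite \cite[Chapter I, \S2]{Zak}. A smooth projective $n$-fold with $-K_X=dD$, where $D$ is ample and $d\geq n+1$, is $\PP^n$ \cite{KO}.

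\begin{prop}\label{lines}
Let $X=M_P$ be smooth with irreducible boundary $D$. Suppose that there are polynomials $g_1,\dots,g_n$, with at most simple poles along $D$, whose differentials at $0$ span $W^*$. Then either $X\cong\PP^n$ or the dilations of $W$ extend to $X$.
\end{prop}
\begin{proof}
Write $-K_X=dD$. Let $\mathcal M$ be the space of morphisms $h:\PP^1\to X$ with $h(0)=0\in W$ and $h^*D=[\infty]$. To see that it is nonempty, take a disc $\gamma(t)$ meeting $D$ transversally at $t=0$. Write $\gamma(t)=h(1/t)+g(t)$, where $h$ is a $W$-valued polynomial without constant term and $g$ is holomorphic. Translating by $-g(t)$ does not change the pull-back of the invariant divisor $D$, so $h\in\mathcal M$.

For any rational curve $h$ meeting $W$, the bundle $h^*T_X$ is generically generated by the $\xi_w$, hence nef. So the space of all morphisms of $D$-degree one with $h(0)=0$ is smooth of dimension $d$. Its tangent space consists of the sections of $h^*T_X$ vanishing at $0$. This space is $\mathcal M\times\C$, where $c\in\C$ acts by the reparametrization $t\mapsto t/(1+ct)$, which does not change $h'(0)$. Thus $\mathcal M$ is smooth of dimension $d-1$. Curves of degree one cannot break, so $\mathcal M/\C^*$ is proper \cite[II.2.14]{Kol}.

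For $h\in\mathcal M$, the polynomials $g_i(h(t))$ have degree at most one. Hence the germ of $h$ at $0$ is a holomorphic function of $h'(0)$, and $h'(0)\neq0$. So $h\mapsto h'(0)$ is an injective immersion, and it embeds $\mathcal M/\C^*$ in $\PP W$. Let $\mathcal M_0$ be a connected component of $\mathcal M$ and let $\mathcal C\subset\PP W$ be its image, a smooth irreducible projective variety.

The affine tangent space of $\mathcal C$ at $[h'(0)]$ is the fibre at $0$ of the ample part $T^+\subset h^*T_X$. The quotient $h^*T_X/T^+$ is trivial. So the section $h^*\xi_w$ lies in $T^+$ at one point if and only if it does so at all points. Thus the subspace $T^+_c\subset W$ is independent of $c\in\C$. The curves $t\mapsto h(t+c)-h(c)$ lie in $\mathcal M_0$. It follows that $h'(c)\neq0$, that $[h'(c)]\in\mathcal C$, and that the tangent space of $\mathcal C$ at $[h'(c)]$ does not depend on $c$.

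A general deformation of a free curve avoids any given closed subset of codimension two \cite[II.3.7]{Kol}. Hence the points at infinity of the curves $y+h(t)$, with $y\in W$ and $h\in\mathcal M_0$, are dense in $D$.

Suppose that $\mathcal C=\PP V$ is linear. A linear form vanishing on $V$ is constant on all these curves. It therefore has no pole along $D$, and so it is zero. Thus $V=W$, $d=n+1$ and $X\cong\PP^n$.

Otherwise the Gauss map of $\mathcal C$ is finite, so $[h'(c)]$ is constant. As the polynomial $h'$ has no zeros, $h(t)=ta$ for some $a\in W$. Along the curve $y+ta$, the Euler vector field of $W$ is the sum of $\xi_y$ and the image of $t\partial_t$. This is regular at $t=\infty$. So the Euler field has no pole along $D$, and its flow extends the dilations.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{tangent} and Proposition~\ref{examples}, it suffices to show that $X=M_P$ is standard if (2) or (3) holds. We use induction on $n$. In both cases $X$ is smooth and all $D_j$ are nef. Under (2) this is Proposition~\ref{nef}, and on a homogeneous variety every effective divisor is nef.

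Suppose that $k\geq2$. By Proposition~\ref{product}, $X=\prod X_j$. The slice $X_j$ through $z$ is an orbit closure, so it has the form $M_f$. Under (2) it satisfies (2) by Lemma~\ref{cone}. Under (3) it is homogeneous, as its tangent bundle is globally generated. By induction each $X_j$ is standard, and so is $X$.

Now let $k=1$, and write $L=\OO(mD)$ and $-K_X=dD$. We claim that either $X\cong\PP^n$ or the hypothesis of Proposition~\ref{lines} holds. Under (3) this is clear, since an ample divisor on a rational homogeneous variety is very ample. Assume (2), and let $\delta$ be the equation of $D$ from Lemma~\ref{cone}.

Suppose that $\delta$ is linear. Then $d$ is the vanishing order of $\xi_{w_1}\wedge\cdots\wedge\xi_{w_n}$ at $z$. All $\xi_w$ vanish at $z$, and those with $w$ in the nonzero space $J$ from the proof of Proposition~\ref{nef} vanish to order at least two. So $d\geq n+1$ and $X\cong\PP^n$. This includes the case $n=1$.

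If $\delta$ is not linear, then the cone $\delta=0$ spans $W^*$. By Lemma~\ref{cone}, $W^*$ is spanned by the spaces $S^\perp$, where $S$ is the stabilizer of a point $[f]\in D\setminus\{z\}$. By induction and Proposition~\ref{examples}, $M_f$ is a product $\prod Y_i$ of elementary compactifications, and
\[
F_f=\bigotimes_iH^0(Y_i,\OO(e_i))\subset\C[W/S].
\]
Here $e_i$ is the degree of $L=\OO(mD)$ on a line of $Y_i$, so $e_i\geq m$. For $g\in H^0(Y_i,\OO(1))$ we have
\[
g^{e_i}\in F_f\subset F_P\subset H^0(X,\OO(mD)).
\]
Thus $g$ has at most a simple pole along $D$. The differentials at $0$ of these polynomials span $S^\perp$, and the claim follows.

By Proposition~\ref{lines}, either the dilations extend to $X$ or $X\cong\PP^n$. In the first case $X$ is standard by Proposition~\ref{dilation}. In the second, the correspondence of Hassett and Tschinkel \cite[\S2]{HT} gives a local algebra $A$ with maximal ideal $W$ such that $X=\PP A$, with $x\in W$ acting by $e^x$. The fixed locus is the projectivized socle of $A$. As $z$ is the only fixed point, $A$ is Gorenstein, and $X$ is elementary of type (II).
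\end{proof}

\begin{rem}\label{last}
For inhomogeneous polynomials, smoothness of the normalization no longer implies homogeneity. Let $d\geq2$, $u=y+x^d$ and $P=xu$. The span of $1,x,\dots,x^d,u,xu$ is stable under translations and embeds $\C^2$ in a rational normal scroll, the Hirzebruch surface $\mathbb F_{d-1}$. The sections $1$, $P$ and $\partial_xP=u+d\,x^d$ have no common zero on it. So $\mathbb F_{d-1}$ is the normalization of $M_P$, and $M_P$ is not homogeneous.

We have not decided whether smoothness of $M_P$ itself always forces $W$ to act faithfully on $\widehat T$. By Theorem~\ref{main}, this is equivalent to asking whether every smooth $M_P$ is homogeneous, and the leading form of any counterexample must fail to be concise.
\end{rem}

\end{document}
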